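\documentclass[twocolumn,amsmath,amssymb,nofootinbib,aps]{revtex4}

\begin{document}

\title{{\bf A nonlinear bound on the gravity lagrangian from the mass of an asteroid}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that comparing the inertial mass of a body with the
attraction it exerts bounds the lagrangian $f(R)$ of every stable
theory in the metric formalism. The bound requires neither a
linearized scalar potential nor a thin shell, holds for bodies of
any shape, and is optimal at low curvature. We apply it to the
asteroid Bennu, whose inertial mass is known from the Yarkovsky
effect. The slope $f'(R)$ must change by less than
$1.3\times10^{-19}$ between $R=10^{-38}$ and $10^{-26}\,$m$^{-2}$,
nearly four orders of magnitude below the published solar system
limit. Down to the galactic curvature, where shielding by minor
bodies has to be allowed for, the change is less than $10^{-16}$.
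\end{abstract}

\maketitle

The acceleration of the cosmic expansion \cite{SN} has led many
authors to ask whether the Hilbert-Einstein lagrangian fails at low
curvatures \cite{CDTT}. The simplest framework for this question is
the action
\begin{equation}\label{eq:S}
S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,f(R)+S_m[g_{\mu\nu},\psi_m]
\end{equation}
with $f$ to be determined by experiment. Olmo \cite{Olmo} argued
that local tests confine $f$ to a band, which in the metric
formalism reads $-2\Lambda\le f\le R-2\Lambda+l^2R^2/2$, with $l$ a
short length. His derivation expands the scalar potential about a
background value. It therefore does not cover the theories in which
the mass of the scalar depends strongly on the environment
\cite{KW}, and many of these leave the band and pass the tests
\cite{cham,HS}.

For such theories the known limits refer to the change of
$f'=df/dR$ between the density of the Galaxy and that of ordinary
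matter. The Cassini experiment gives $5\times10^{-11}$ \cite{HS},
and lunar laser ranging a few times $10^{-15}$ \cite{CT} (see
\cite{reviews} for reviews). Gu and Lin \cite{GL} obtained
$10^{-15}$, between the densities of the Galaxy and of air, by
requiring the atmosphere to have a thin shell. These results use
approximate solutions for homogeneous spheres, together with
assumptions on the range of the scalar or on the decay of the
nonlinear terms. Brax {\it et al.} \cite{Brax} bounded the excursion
of the field by the Newtonian potential, assuming a sign for the
third derivative of the scalar potential.\\

Here we derive an inequality that holds for every stable
lagrangian in the metric formalism, and show that its constant
cannot be improved. We then note that existing data on the asteroid
Bennu amount to a measurement of Newton's constant in space, the
kind of test proposed in \cite{KW}. (Bennu has been used before to
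limit Yukawa forces from the Sun \cite{Tsai}, which is a different
effect.) The result is a band for $f(R)$ that includes the screened
theories and is much narrower than the limits just quoted.\\

We begin with the weak field equations, in units with $c=1$. In terms
of $\phi=f'$ and $V(\phi)=R\phi-f$, the action (\ref{eq:S}) is a
Brans-Dicke theory with $\omega=0$, and the scalar obeys
\begin{equation}\label{eq:trace}
3\Box\phi+2V-\phi V'=\kappa^2T .
\end{equation}
We call the theory stable if
\begin{equation}\label{eq:stable}
f'>0,\qquad f''>0,\qquad m^2\equiv\frac{f'-Rf''}{3f''}>0
\end{equation}
at the curvatures found in the solar system. No other restriction
will be placed on the form of $f$.

The solar system lies in a medium of density
$\rho_g\approx10^{-21}\,$kg\,m$^{-3}$, whose equilibrium curvature
$R_g$ solves $2f-Rf'=\kappa^2\rho_g$. We normalize $f'(R_g)=1$ and
write $\kappa^2=8\pi G$ and $f(R_g)=R_g-2\Lambda$. With $\Lambda$ of
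cosmological size,
$R_g=\kappa^2\rho_g+4\Lambda\approx2\times10^{-47}\,$m$^{-2}$. Let
\begin{equation}\label{eq:xi}
\varphi\equiv f'-1,\qquad
\kappa^2\xi(\varphi)\equiv 2f-Rf'-\kappa^2\rho_g .
\end{equation}
Then $\xi(0)=0$ and $\kappa^2d\xi/d\varphi=3m^2$, so $\xi$ is an
increasing function. For quasi-static matter with macroscopic density
$\rho\ge0$ in excess of $\rho_g$, the metric perturbation is
\begin{equation}\label{eq:h}
h_{00}=2U+\varphi,\qquad h_{ij}=(2U-\varphi)\delta_{ij},
\end{equation}
where $U\ge0$ is the Newtonian potential of $\rho$ and
\begin{equation}\label{eq:field}
\nabla^2U=-\frac{\kappa^2}{2}\rho,\qquad
\nabla^2\varphi=\frac{\kappa^2}{3}\left[\xi(\varphi)-\rho\right].
\end{equation}
We have dropped the tidal effects of $\Lambda$ and $\rho_g$, and
corrections of relative order $U$ or $\varphi$. The function $\xi$
is kept exactly. We impose $\varphi\to0$ far from the Sun, although
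the upper bounds below use only $\varphi\le0$ there.

The maximum principle will be needed in the following form: a
function that is subharmonic wherever it is positive, and is not
positive on the boundary, is nowhere positive. Applied to
$\varphi-2U/3$ it gives
\begin{equation}\label{eq:weak}
\varphi\le\tfrac23U<10^{-5}
\end{equation}
throughout the solar system. Moreover, eq.(\ref{eq:xi}) implies
$\kappa^2\xi=R-R_g+\int_{R_g}^R(\varphi-Rf'')dR$, and for
$R\ge R_g$ the integral is at most $\varphi R$ in magnitude. We may
thus translate densities into curvatures by $R=R_g+\kappa^2\xi$.\\

Consider now a body of arbitrary shape, which we call the target. It
has mass $M$ and density $\rho_B\le\rho_m$, and it is the only body
in a ball $D$ of volume ${\cal V}$ centered at the origin. The
gravitational parameter $\mu$ measured on the surface of $D$ is the
inward flux of the acceleration $\nabla h_{00}/2$ divided by $4\pi$.
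Gauss's theorem and eq.(\ref{eq:field}) give
$\mu=GM+\frac{G}{3}(M-\int_D\xi\,d^3x)$, that is,
\begin{equation}\label{eq:sigma}
\int_D\xi\,d^3x=\sigma M,\qquad \sigma\equiv4-\frac{3\mu}{GM}.
\end{equation}
General Relativity corresponds to $\sigma=1$, and an unscreened
scalar to $\sigma=0$.

A real probe could itself be screened, and then it would not follow a
geodesic \cite{HNS}. The resulting error can be bounded for all $f$.
The scalar equation (\ref{eq:field}) minimizes the convex energy
\begin{equation}
E=\int d^3x\left[\frac{3|\nabla\varphi|^2}{4\kappa^2}
+\frac12\int_0^\varphi\xi(u)du-\frac{\rho\varphi}{2}\right].
\end{equation}
If we add a probe of density $\rho_p$ and shift the solution to
$\varphi+\chi$, the energy changes by
\begin{equation}
\Delta E=-\frac12\int\rho_p\varphi\,d^3x
+\int\left[\frac{3|\nabla\chi|^2}{4\kappa^2}
-\frac{\rho_p\chi}{2}+N\right]d^3x ,
\end{equation}
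where $N=\frac12\int_\varphi^{\varphi+\chi}[\xi(u)-\xi(\varphi)]du\ge0$.
The minimum over $\chi$ of the second integral is at most zero, as
$\chi=0$ shows. It is at least its minimum without $N$, which is
$-\frac16\int\rho_pU_p\,d^3x$, with $U_p$ the Newtonian potential of
the probe. The potential energy of the probe per unit mass is
therefore $-h_{00}/2$ with an error of at most $\frac16\max U_p$.
For a spacecraft this is below $10^{-24}$, whereas the potential to
be measured will be about $5\times10^{-20}$.\\

We shall now turn eq.(\ref{eq:sigma}) into a bound on $f'$. Choose
two densities $0\le\rho_1<\rho_*$ and a number $\sigma_*$ such that
\begin{equation}\label{eq:sigmastar}
0<\sigma_*<1,\qquad \sigma_*\le\sigma-\frac{\rho_*{\cal V}}{M}.
\end{equation}
By eq.(\ref{eq:sigma}), $\xi$ exceeds $\rho_*$ somewhere in $D$.
Hence there are field values $\varphi_1<\varphi_*$ with
$\xi(\varphi_1)=\rho_1$ and $\xi(\varphi_*)=\rho_*$. If $R_1$ and
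$R_*$ are the corresponding curvatures, the quantity to be bounded
is $\varphi_*-\varphi_1=f'(R_*)-f'(R_1)$.

The first step is to control the rest of the solar system, which
could raise $\varphi$ at the position of the target. We describe
each body by a spherical density $\rho_j$ that does not increase
outwards, with mass $m_j$ and potential $U_j$. In this step an
irregular body, including the target, is replaced by such a
distribution lying above its true density. Around each body we draw
a ball $B_j$, its envelope, of radius
\begin{equation}\label{eq:rj}
r_j=\left(\frac{9m_j}{4\pi\rho_*}\right)^{1/3},
\end{equation}
so that the mean density in $B_j$ is $\rho_*/3$. We require that
each envelope contain its body, that no point belong to more than
two envelopes, and that the diffuse gas and dust have density below
$\rho_*/3$. The solar system is sparse enough for this at the value
of $\rho_*$ used below.

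Let $\psi_j$ be $2/3$ of the Newtonian potential of $\rho_j$ minus a
uniform density $\rho_*/3$ filling $B_j$. The net mass inside each
concentric sphere is nonnegative and vanishes at $r_j$. Thus
$0\le\psi_j\le2U_j/3$, and $\psi_j=0$ outside $B_j$. Wherever
$w=\varphi-\varphi_*-\sum_j\psi_j$ is positive we have $\xi>\rho_*$,
and therefore
$\nabla^2w\ge\frac{\kappa^2}{3}(\xi-\frac13\rho_*-\frac23\rho_*)\ge0$.
The maximum principle yields
\begin{equation}\label{eq:barrier}
\varphi\le\varphi_*+\sum_j\psi_j .
\end{equation}

Next take any $\delta$ with $0<\delta\le\varphi_*-\varphi_1$, and
define the length
\begin{equation}\label{eq:d}
d=\left(\frac{18\,\delta}{\kappa^2\rho_1}\right)^{1/2},
\end{equation}
with $d=\infty$ if $\rho_1=0$. Let the index $i$ run over the Sun,
the planets and their satellites, located at $x_i$. Let $W$ be the
ball $|x|<d$ with their envelopes removed, and suppose that $D$ and
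the envelope of the target lie inside $W$. We denote by $U_d$ the
Newtonian potential of the diffuse matter in $W$ and of all the
minor bodies, other than the target, whose envelopes meet $W$. Define
\begin{eqnarray}
H&=&\varphi_*-\delta+\delta\,\eta(x)+\tfrac23U_d ,\label{eq:H}\\
\eta(x)&=&\frac{|x|^2}{d^2}+\sum_i\frac{r_i}{|x-x_i|}.\label{eq:eta}
\end{eqnarray}
On the boundary of $W$ we have $\eta\ge1$, while the $\psi_j$ of the
target and of the bodies $i$ vanish. By eq.(\ref{eq:barrier}), the
function $v\equiv\varphi-H$ is not positive there. Since
$H\ge\varphi_1\ge0$, the same holds at infinity when $d=\infty$, and
$\xi\ge\rho_1$ wherever $v>0$. Finally, eqs.(\ref{eq:field}) and
(\ref{eq:d}) give
\begin{equation}\label{eq:v}
-\nabla^2v\le\frac{\kappa^2}{3}\left[\rho_B-(\xi-\rho_1)\right]
\quad\mbox{in }W .
\end{equation}

The second step is to study the level sets of $v$, by the
symmetrization method of Talenti \cite{Talenti}. Put
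$t_*=\varphi_*-\max_DH$ and suppose that $t_*>0$. For $0<t<t_*$, the
set $\Omega_t=\{x\in W: v>t\}$ is bounded and does not reach the
boundary of $W$. At the points of $D$ outside $\Omega_t$ we have
$\varphi\le H+t<\varphi_*$, and hence $\xi<\rho_*$. It follows from
eq.(\ref{eq:sigma}) and $\rho_1<\rho_*$ that
\begin{eqnarray}
\int_{\Omega_t}(\xi-\rho_1)d^3x&\ge&\int_{\Omega_t\cap D}(\xi-\rho_1)d^3x
\nonumber\\
&\ge&\sigma M-\rho_*{\cal V}\ \ge\ \sigma_*M .\label{eq:absorbed}
\end{eqnarray}
In particular $\Omega_t$ is not empty. Write its volume as
$4\pi s(t)^3/3$, and define $a$ by $M=4\pi\rho_ma^3/3$. The mass of
the target inside $\Omega_t$ is at most $M\min(1,s^3/a^3)$.
Integrating eq.(\ref{eq:v}), we find that the flux
$F(t)\equiv-\int_{\Omega_t}\nabla^2v\,d^3x$ satisfies
\begin{equation}\label{eq:F}
F(t)\le\frac{\kappa^2M}{3}
\left[\min\left(1,\frac{s^3}{a^3}\right)-\sigma_*\right].
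\end{equation}

On the other hand, the area of the level surface $v=t$ is at least
$4\pi s^2$, by the isoperimetric inequality. The Cauchy-Schwarz
inequality on that surface and the coarea formula then give
\begin{equation}\label{eq:iso}
(4\pi s^2)^2\le\oint|\nabla v|\,dS\oint\frac{dS}{|\nabla v|}
\le-4\pi s^2\frac{ds}{dt}F(t).
\end{equation}
The inequality between the first and last members holds for almost
every $t$ even if $v$ is only a weak solution with a bounded source
\cite{Talenti}, so jumps in the density are allowed. It shows that
$F>0$, and eq.(\ref{eq:F}) then requires $s>b\equiv a\sigma_*^{1/3}$.
It also shows that $1\le-(ds/dt)F/4\pi s^2$. We integrate this from
$0$ to $t_*$, using eq.(\ref{eq:F}). The function $s(t)$ is
decreasing, and any jumps only omit part of a positive integral, so
\begin{eqnarray}
t_*&\le&\frac{2GM}{3}\int_b^\infty
\left[\min\left(1,\frac{s^3}{a^3}\right)-\frac{b^3}{a^3}\right]
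\frac{ds}{s^2}\nonumber\\
&=&\frac{GM}{a}\left(1-\sigma_*^{2/3}\right)\equiv\epsilon_0 .
\label{eq:eps0}
\end{eqnarray}
The same conclusion is trivial if $t_*\le0$. From eq.(\ref{eq:H}) we
arrive at
\begin{equation}\label{eq:master}
(1-\bar\eta)\,\delta\le\epsilon_0+\tfrac23\bar U_d ,
\end{equation}
where a bar denotes the maximum over $D$. This has been derived for
any $\delta\le\varphi_*-\varphi_1$. Consequently, a value of
$\delta$ that violates eq.(\ref{eq:master}) is an upper bound on
$f'(R_*)-f'(R_1)$. For an isolated target and $\rho_1=0$ the result
is simply
\begin{equation}\label{eq:isolated}
0\le f'(R_*)-f'(R_g)\le\frac{GM}{a}\left(1-\sigma_*^{2/3}\right).
\end{equation}

The right hand side of eq.(\ref{eq:isolated}) has the form of the
usual shell approximation for a homogeneous sphere \cite{KW,BCH}. We
have found that this expression is an upper bound for all shapes and
all stable theories. To see that it is optimal, take a sphere of
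radius $a$ and density $\rho_m$, and fix $0<\sigma<1$. Prescribe
$\xi$ as a smooth, positive, strictly decreasing function of $r$,
smaller than $\rho_m$ and with integral smaller than $M$. The
integral of $\rho-\xi$ over every centered ball is positive, so the
solution $\varphi(r)$ of eq.(\ref{eq:field}) is strictly decreasing.
Eliminating $r$ defines an increasing function $\xi(\varphi)$.

The equation $\phi V'-2V=\kappa^2(\rho_g+\xi)$ with $V(1)=2\Lambda$
now determines $V$. It satisfies $\phi V''=V'+\kappa^2\xi'>0$, so
its Legendre transform is a stable lagrangian. Let $\xi(r)$ tend to
the step function equal to $\rho_m$ for $r<a\sigma^{1/3}$ and to
zero outside. Then eq.(\ref{eq:sigma}) holds in the limit, and
integrating eq.(\ref{eq:field}) gives
$\varphi_*\to(GM/a)(1-\sigma^{2/3})$ for every $0<\rho_*<\rho_m$.
Thus eq.(\ref{eq:isolated}) is saturated at low curvature,
$\rho_*{\cal V}\ll M$. Because the limit does not depend on
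$\rho_*$, no such measurement of finite accuracy can give a bound of
the form $f'-1\le l^2R$ with a short length $l$. The general
envelope of $f$ is linear rather than quadratic.\\

Let us now turn to the data. Since $\epsilon_0$ is proportional to
$GM/a$, a rough measurement on a very small body is worth more than
a precise one on a planet. The difficulty is that $M$ must be found
without using the gravitational field of the body. This has been
done for the asteroid (101955) Bennu. The recoil of its thermal
radiation, known as the Yarkovsky effect, makes its semimajor axis
shrink by $284\,$m per year. The recoil force follows from the
sunlight absorbed and from the measured shape, spin and thermal
inertia, so the drift gives the inertial mass. Newton's constant
does not enter, and a static scalar force, being conservative, does
not produce a secular drift.

In this way Chesley {\it et al.} \cite{Chesley} obtained a density of
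$1260\pm70\,$kg\,m$^{-3}$, years before any spacecraft reached the
asteroid. The OSIRIS-REx mission later confirmed the drift and the
thermal inertia \cite{Farnocchia}, and measured a volume of
$6.15\times10^7\,$m$^3$ \cite{Barnouin}. Tracking of the spacecraft,
in orbits with radii down to about $1\,$km, determined $\mu$
\cite{Scheeres}. The two results are
\begin{eqnarray}
M&=&(7.75\pm0.43)\times10^{10}\ {\rm kg},\nonumber\\
\mu&=&4.892\pm0.006\ {\rm m^3\,s^{-2}} .\label{eq:data}
\end{eqnarray}

We also need $G=\kappa^2/8\pi$. It coincides with the laboratory
value if laboratory masses are screened, as assumed in
\cite{KW,GL,Brax}. That assumption can be replaced by a cosmological
measurement. According to eq.(\ref{eq:h}), light is sensitive only
to $U$, so the post-Newtonian parameter $\gamma$ obeys
$(1+\gamma)\mu_\odot=2GM_\odot$. The observed $\gamma\approx1$
\cite{Cassini} gives $\sigma\approx1$ for a ball of radius $1\,$au
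about the Sun, and $\xi$ must exceed $10^{-4}\,$kg\,m$^{-3}$
somewhere in it. By eq.(\ref{eq:weak}), $f'=1$ to within $10^{-5}$
from $\rho_g$ up to that density.

This interval contains the density at recombination. If the early
universe follows the equilibrium branch $\xi=\rho$, as it does in
models with a standard thermal history, the microwave background
therefore measures $G$. The result, including acoustic oscillation
and helium data, is
$(6.75\pm0.12)\times10^{-11}\,$m$^3$kg$^{-1}$s$^{-2}$ \cite{Lamine}.
Then $GM=5.23\pm0.31\,$m$^3$s$^{-2}$ and
\begin{equation}\label{eq:ratio}
\frac{\mu}{GM}=0.94\pm0.06 .
\end{equation}
An unscreened asteroid would have $GM=3\mu/4=3.67\,$m$^3$s$^{-2}$,
five standard deviations too low. At three standard deviations
$GM\ge4.3\,$m$^3$s$^{-2}$, and the laboratory value of $G$ leads to
the same limit.

We take $D$ of radius $1\,$km and $\rho_*=1\,$kg\,m$^{-3}$, which is
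the upper density used in \cite{GL} and corresponds to
$R_*=1.9\times10^{-26}\,$m$^{-2}$. We set
$\rho_m=3000\,$kg\,m$^{-3}$, well above the bulk density of the
returned samples \cite{Ballouz}. With the largest admissible
$\sigma_*$, the quantity $\epsilon_0$ is proportional to
$M^{2/3}-(4M-3\mu/G-\rho_*{\cal V})^{2/3}$ and decreases with $M$.
The least favorable case is thus $GM=4.3\,$m$^3$s$^{-2}$. There
$\sigma>0.57$, $\rho_*{\cal V}/M<0.07$ and $a>168\,$m, so we can use
$\sigma_*=1/2$ and obtain
\begin{equation}\label{eq:epsnum}
\epsilon_0<1.06\times10^{-19}.
\end{equation}
This number is not very sensitive to the thermal model. If the mass
in eq.(\ref{eq:data}) had to be reduced by $25\%$, we would still
find $\epsilon_0<2\times10^{-19}$.\\

It remains to evaluate the environmental terms in
eq.(\ref{eq:master}). The envelope of the Sun has radius
$0.075\,$au, and Bennu never comes within $0.89\,$au of the Sun. The
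envelope radii of the inner planets and the Moon add up to
$5\times10^8\,$m, and all these bodies were more than $0.15\,$au
away during the measurement. The outer planets and their satellites
contribute less than $0.01$ to $\bar\eta$. Altogether
$\bar\eta<0.12$.

Choose first $\kappa^2\rho_1=10^{-38}\,$m$^{-2}$ and
$\delta=1.3\times10^{-19}$, for which $d=0.10\,$au. The left hand
side of eq.(\ref{eq:master}) exceeds $1.14\times10^{-19}$, so the
inequality is violated if $\bar U_d<10^{-20}$. This condition is
amply met. Gas and dust contribute at most about $10^{-24}$, and it
would take thirty asteroids as massive as Eros, at the distance $d$,
to reach $10^{-20}$.

Choose next $\rho_1=0$, so that $R_1=R_g$. Now all the minor bodies
enter, and eq.(\ref{eq:master}) gives
\begin{equation}\label{eq:gal}
f'(R_*)-f'(R_g)<1.3\times10^{-19}+0.76\,\bar U_\infty .
\end{equation}
The second term has a physical origin. Screened bodies act on the
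scalar as conductors do on an electric field \cite{conductor}, and a
swarm of them can form a partial Faraday cage. The main belt and the
Kuiper belt have $4.0\times10^{-4}$ and $2.0\times10^{-2}$ Earth
masses \cite{Pitjeva}. Even if placed at $0.7$ and $29\,$au from
Bennu, they contribute less than $4\times10^{-17}$ to
$\bar U_\infty$. The more distant comets are poorly known. We allow
them $9\times10^{-17}$, slightly more than the potential of ten
Earth masses at $3500\,$au. The right hand side of eq.(\ref{eq:gal})
is then below $10^{-16}$.

Since $f'$ is increasing, we have shown that
$0\le f'(R)-f'(R_1)<\epsilon$ for $R_1\le R\le R_*$, where
\begin{equation}\label{eq:epsilon}
\epsilon=\left\{\begin{array}{ll}
1.3\times10^{-19}, & R_1=10^{-38}\ {\rm m^{-2}},\\[2pt]
10^{-16}, & R_1=R_g .
\end{array}\right.
\end{equation}
Let $f_{HE}(R)=f(R_1)+f'(R_1)(R-R_1)$ be the Hilbert-Einstein
lagrangian, with cosmological constant, that is tangent to $f$ at
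$R_1$. For $R_1=R_g$ it is $R-2\Lambda$. One integration gives, on
the same interval,
\begin{equation}\label{eq:band}
f_{HE}(R)\le f(R)\le f_{HE}(R)+\epsilon\,(R-R_1).
\end{equation}

Equations (\ref{eq:epsilon}) and (\ref{eq:band}) take the place of
the metric band of \cite{Olmo} once screening is admitted. They hold
for every stable lagrangian, given the quasi-static equations and
the observational inputs stated above. They improve on the limit
$10^{-15}$ of \cite{CT,GL} by nearly four orders of magnitude over
twelve decades of curvature, and by one order over the full
twenty-one decades. If the minor bodies are ignored, as in those
works, the smaller value of $\epsilon$ applies to the whole range.

For the $n=1$ model of \cite{HS}, where
$f'(R_*)-f'(R_g)\approx|f_{R0}|(R_0/R_g)^2$ and the present cosmic
curvature is $R_0\approx5\times10^{-52}\,$m$^{-2}$, we find
$|f_{R0}|<2\times10^{-7}$. Without the second term of
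eq.(\ref{eq:gal}) the limit would be about $2\times10^{-10}$, below
the value $1.4\times10^{-8}$ inferred from galaxy morphology
\cite{DF}. We have not established that stronger limit, which
depends on how many small bodies lie beyond Neptune.

Our argument does not apply to the Palatini formalism, where the
scalar does not propagate. Nor does it restrict $f$ below $R_g$,
where the constraints come from the screening of galaxies and
clusters \cite{Brax,WHK}. Above $R_g$ its meaning for cosmology is
direct. Along the equilibrium branch, the effective gravitational
coupling $G/f'$ has changed by less than one part in $10^{16}$
between redshifts $7\times10^8$ and $70$.

\end{document}
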